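\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Span}{span}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[theo]{Remark}

\begin{document}

\title{Short Proofs of Rigidity for Quasi-Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case, Shu and Wei proved that a nontrivial complete simply-connected K\"ahler quasi-Einstein manifold with finite $m$ is the product of an Einstein manifold and a surface, and that compact quasi-Einstein surfaces are trivial. We give short proofs of both theorems from one Killing field. The field and its covariant derivative together span the tangent plane of the surface factor at every point, critical points included. The period of its flow shows that the potential has at most one critical value.
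\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected Riemannian manifold without boundary, $f$ a smooth function on $M$, and $0<m\le\infty$. The triple $(M,g,f)$ is called \emph{quasi-Einstein} if
\begin{equation}\label{qe}
\Ric+\Hess f-\frac1m\,df\otimes df=\lambda g
\end{equation}
for a constant $\lambda\in\mathbb R$, and \emph{trivial} if $f$ is constant. For integer $m$ these are the bases of warped product Einstein metrics \cite{KK}, and for $m=\infty$ they are the gradient Ricci solitons. Unless stated otherwise, $m$ is finite.

Hamilton \cite{Ham} showed that Ricci solitons on compact surfaces are trivial. Case, Shu and Wei obtained the analogue for finite $m$.

\begin{theo}[{\cite[Theorem 1.2]{CSW}}]\label{dim2}
If $(M,g,f)$ is quasi-Einstein and $M$ is a compact surface, then $f$ is constant.
\end{theo}

Their proof combines the theorem of Kim and Kim \cite{KK} for $\lambda\le0$, a lower bound for the scalar curvature derived from a formula for its Laplacian, and the Kazdan-Warner identity on $S^2$. One can also go through the classification of quasi-Einstein surfaces, see \cite[Theorem 9.119]{Besse} and \cite[Appendix A]{HPW}. We use none of these, and we need no polar coordinates, no information on the topology of $M$, and no distinction of cases in $\lambda$ or $m$. The argument adapts the one of Chen, Lu and Tian \cite{CLT} for solitons. In place of their rotational coordinates we compare the periods of a Killing field at two of its zeros, as is done for Killing potentials in \cite{DM} and \cite[Lemma 10.1]{Der}.

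Our main object is the splitting theorem of Case, Shu and Wei.

\begin{theo}[{\cite[Theorem 1.3]{CSW}}]\label{kahler}
Let $(M^n,g,f)$ be a nontrivial quasi-Einstein manifold with $0<m<\infty$, where $g$ is K\"ahler and complete and $M$ is simply-connected. Then $M$ is a Riemannian product $M_1^{n-2}\times M_2^2$ such that $\Ric_{M_1}=\lambda g_{M_1}$, the function $f$ depends only on $M_2$, and $(M_2,g_{M_2},f)$ satisfies \eqref{qe} with the same $m$ and $\lambda$.
\end{theo}

Nontriviality is implicit in \cite{CSW}. It is necessary, as $\mathbb{CP}^2$ with constant $f$ shows.

Put $u=e^{-f/m}$. The proof in \cite{CSW} shows that $du$ wedges to zero with the $2$-form of $\Hess\,u$, evaluates this identity on two families of vectors, and checks by a computation in three cases that $\Span\{\nabla u,J\nabla u\}$ is invariant under parallel transport. This plane is defined only where $\nabla u\ne0$, and the critical points are not discussed there. Petersen and Wylie \cite[Appendix]{PW} give a condensed form of that argument, for any Hermitian tensor with closed $2$-form in place of $\Ric-\lambda g$. Maschler \cite[Appendix A]{Mas} gives another proof of the local splitting for $n\ge6$, using the classification of special K\"ahler-Ricci potentials.

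We keep the wedge identity and the use of de Rham's theorem from \cite{CSW}, and we claim no novelty for the principle that the plane is parallel once it contains the image of the Hessian. The simplification has two parts. First, a single evaluation of the identity locates that image, because a complex linear map is determined by its restriction to a real hyperplane. Second, we work with
\[
D=\Span\{\nabla u,J\nabla u\}+\operatorname{im}(\nabla\nabla u),
\]
which is a plane at \emph{every} point. So there is no parallel transport to compute and no local splitting to extend across the critical set.

The two proofs together give the following, whose second statement is \cite[Corollary 1.4]{CSW}. The results of \cite{KK} and \cite{Qian} used there are not needed.

\begin{coro}\label{coro}
On a complete K\"ahler quasi-Einstein manifold with finite $m$, the function $f$ has at most one critical value. In particular, $f$ is constant if the manifold is compact.
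\end{coro}

Section~\ref{killing} lists the textbook facts we use and introduces the Killing field. Sections~\ref{surfaces} and~\ref{split} prove Theorems~\ref{dim2} and~\ref{kahler}, independently of each other.

\section{The Killing Field of a Quasi-Einstein Metric}\label{killing}

Besides the Ricci identity $\divg\Hess\,u=d\Delta u+\Ric(\nabla u,\cdot)$, we use three standard facts.

\begin{enumerate}
\item[(a)] On a K\"ahler manifold the Ricci endomorphism commutes with $J$, and the forms $\omega=g(J\cdot,\cdot)$ and $\rho=\Ric(J\cdot,\cdot)$ are closed \cite[Chapter 2]{Besse}.
\item[(b)] On a connected Riemannian manifold, an isometry is determined by its value and differential at one point, and a Killing field by its value and covariant derivative at one point. Killing fields of a complete metric are complete \cite[Chapter VI]{KN}.
\item[(c)] (de Rham) If $M$ is complete and simply-connected and $D\subset TM$ is a parallel subbundle, then $M$ is a Riemannian product $M_1\times M_2$ with $TM_1=D^\perp$ and $TM_2=D$ \cite[Chapter IV, \S6]{KN}.
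\end{enumerate}

Let $u=e^{-f/m}>0$, and let $AX=\nabla_X\nabla u$ be its Hessian, viewed as a symmetric endomorphism. Since $-\frac mu\Hess\,u=\Hess f-\frac1m df\otimes df$, equation \eqref{qe} is equivalent to
\begin{equation}\label{qe-u}
mA=u\,(\Ric-\lambda I).
\end{equation}

\begin{lem}\label{lem}
Suppose $g$ is K\"ahler and $u$ is a nonconstant solution of \eqref{qe-u}. Then $AJ=JA$, and $K=J\nabla u$ is a Killing field with $\nabla K=JA$. Moreover $A\neq0$ at each critical point of $u$, and the regular points of $u$ are dense.
\end{lem}

\begin{proof}
By \eqref{qe-u} and (a), $A$ commutes with $J$. Hence $\nabla K=JA$ is skew-symmetric, so $K$ is Killing. As $K\not\equiv0$, by (b) $K$ and $\nabla K$ have no common zero, that is, $A\ne0$ wherever $\nabla u=0$. In particular $\nabla u$ cannot vanish on an open set.
\end{proof}

\section{Quasi-Einstein Surfaces}\label{surfaces}

A nonconstant function on a compact manifold has at least two critical values, so Theorem~\ref{dim2} is contained in the next statement.

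\begin{prop}\label{one}
On a complete quasi-Einstein surface, $f$ has at most one critical value.
\end{prop}

\begin{proof}
We may assume that $u$ is nonconstant and, passing to a double cover, that $M$ is oriented and hence K\"ahler. On a surface $\Ric$ is pointwise a multiple of $g$, so \eqref{qe-u} gives $A=kI$ and $\Ric=(\lambda+mk/u)g$ for a function $k$. The Ricci identity reads $dk=2\,dk+(\lambda+mk/u)\,du$, that is,
\begin{equation}\label{dk}
dk=-\Big(\lambda+\frac{mk}{u}\Big)du.
\end{equation}
Thus $d(u^mk)=-\lambda u^m\,du$, and $k=F(u)$ with $F(t)=ct^{-m}-\frac{\lambda}{m+1}t$ for a constant $c$. Since $d|\nabla u|^2=2k\,du$, equation \eqref{dk} also gives
\begin{equation}\label{mono}
d\big(k^2+\lambda|\nabla u|^2\big)=-2m\,\frac{F(u)^2}{u}\,du.
\end{equation}

Let $p$ be a critical point of $u$. By Lemma~\ref{lem}, $k(p)\ne0$. The flow $\Phi_t$ of $K$ fixes $p$, and its differential there is $\exp(t\nabla K|_p)=\exp(tk(p)J)$, the rotation by the angle $tk(p)$. By (b), $\Phi_t$ is the identity exactly when $tk(p)\in2\pi\mathbb Z$. So $2\pi/|k(p)|$ is the least period of the flow, and $|k|$ has the same value at all critical points.

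If $q$ is another critical point, integrating \eqref{mono} along any path from $p$ to $q$ yields
\[
0=k(q)^2-k(p)^2=-2m\int_{u(p)}^{u(q)}\frac{F(t)^2}{t}\,dt.
\]
The integrand is nonnegative, and it is positive at $t=u(p)$. Hence $u(p)=u(q)$.
\end{proof}

\begin{Remark}
The proof also covers $m=\infty$. Take $u=-f$, so that $A=\Ric-\lambda I$ and Lemma~\ref{lem} still holds. Then $dk=-(\lambda+k)\,du$, so $k=F(u)$ with $F(t)=ce^{-t}-\lambda$, and the right side of \eqref{mono} becomes $-2F(u)^2du$. The rest is unchanged. This is essentially the computation in \cite{CLT}.
\end{Remark}

\section{Splitting of K\"ahler Quasi-Einstein Metrics}\label{split}

\begin{proof}[Proof of Theorem~\ref{kahler}]
The $2$-form $\sigma=\rho-\lambda\omega$ is closed. By \eqref{qe-u} and Lemma~\ref{lem},
\[
u\,\sigma(X,Y)=m\,g(JAX,Y)=m\,g(\nabla_XK,Y)=\tfrac m2\,dK^\flat(X,Y),
\]
where $K^\flat=g(K,\cdot)$. So $u\sigma$ is closed too, and $du\wedge\sigma=0$.

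At a regular point of $u$, let $H=(\nabla u)^\perp$. For $X,Y\in H$ we get
\[
0=(du\wedge\sigma)(\nabla u,X,Y)=\tfrac mu\,|\nabla u|^2\,g(JAX,Y).
\]
Thus $JA$ maps $H$ into $\mathbb R\nabla u$. As $A$ commutes with $J$ and $H+JH$ is the whole tangent space,
\begin{equation}\label{image}
\operatorname{im}A\subset\Span\{\nabla u,J\nabla u\}\qquad\text{wherever }\nabla u\neq0.
\end{equation}

Now define, at every point of $M$,
\[
D=\Span\{\nabla u,J\nabla u\}+\operatorname{im}A.
\]
By Lemma~\ref{lem}, $D$ is $J$-invariant and nonzero, so $\dim D\ge2$. Since $D$ is spanned by smooth vector fields, the set where $\dim D>2$ is open. By \eqref{image} this set contains no regular point, so it is empty. Hence $D$ is a smooth subbundle of rank $2$. On the regular set it has the frame $\nabla u,J\nabla u$, whose covariant derivatives $AX,JAX$ lie in $D$. So the orthogonal projection onto $D$ is parallel on a dense open set, and therefore on $M$.

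By (c), $M=M_1\times M_2$ with $TM_1=D^\perp$ and $TM_2=D$. Since $\nabla u\in D$, the functions $u$ and $f$ depend only on $M_2$. Restricting \eqref{qe} to $TM_1$ now gives $\Ric_{M_1}=\lambda g_{M_1}$, and restricting it to $TM_2$ gives \eqref{qe} on $M_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
Suppose $f$ is nonconstant. By Theorem~\ref{kahler}, its lift to the universal cover is the potential of a complete quasi-Einstein surface $M_2$. This potential has the same critical values as $f$, so by Proposition~\ref{one} there is at most one. If $M$ were compact, $\min f$ and $\max f$ would be two distinct critical values.
\end{proof}

\begin{Remark}
Critical points do occur. The hyperbolic plane with $u=\cosh r$, where $r$ is the distance to a point, satisfies \eqref{qe-u} with $\lambda=-(m+1)$. So does its product with any K\"ahler-Einstein manifold of Einstein constant $\lambda$. Along the critical set $\{r=0\}$, the plane $D$ comes entirely from $\operatorname{im}A$.
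\end{Remark}

\end{document}
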